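\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prp}[thrm]{Proposition}
\newtheorem{crll}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\def\proofr{{\it Proof.}~}
\def\proofend{$\Box$\vspace{0.4em}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cp{\mathbin{\Box}}

\begin{document}
\begin{frontmatter}
\title{On nonrepetitive colorings of Hamming graphs and grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Using subcodes of a binary linear code, we color the rook's graph
$K_n\cp K_n$ nonrepetitively with $O(n^{1.99})$ colors.
Using checksums, we show that the nonrepetitive chromatic numbers of the
$d$-cube and of the $d$-dimensional grid have order $d$.
In particular, $9$ colors suffice for the square grid.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $c$ be a coloring of the vertices of a simple graph $G$.
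A walk $v^1,\ldots,v^{2m}$, $m\geq 1$, is {\it repetitive} if
$c(v^t)=c(v^{t+m})$ for $t=1,\ldots,m$. It is {\it boring} if
$v^t=v^{t+m}$ for $t=1,\ldots,m$.
The coloring is {\it nonrepetitive} \cite{AGHR} if no path is repetitive,
and {\it walk-nonrepetitive} \cite{BW} if every repetitive walk is boring.
The least numbers of colors in such colorings are denoted by $\pi(G)$ and
$\sigma(G)$, respectively. We have $\pi(G)\leq\sigma(G)$, and neither
number grows when we pass to a subgraph.
Our lower bounds come from two standard observations, see \cite{BW,FRR}.

\begin{lmm}\label{low}
{\rm a)} In a walk-nonrepetitive coloring, vertices at distance $1$ or $2$
have different colors.\\
{\rm b)} A finite graph $G=(V,E)$ satisfies $\pi(G)\geq |E|/|V|+1$.
\end{lmm}
\proofr
a) Consider the walk $u,v$ for an edge $uv$, and the walk $u,v,w,v$ for a
path $u,v,w$.

b) Two color classes induce a bipartite graph with no path on four
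vertices, hence a forest. Summing over the pairs of classes gives
$|E|\leq(\pi(G)-1)|V|$.
\proofend

\begin{rmrk}
In the other direction, $\pi(G)=O(\Delta^2)$ for graphs of maximum degree
$\Delta$ {\rm\cite{AGHR}}. So for a regular graph the general estimates
leave a gap between $\Delta$ and $\Delta^2$.
\end{rmrk}

We study this gap for Cartesian products.
The vertices of $G_1\cp\cdots\cp G_d$ are the words $(v_1,\ldots,v_d)$
with $v_i\in V(G_i)$. Two words are adjacent if they differ in a single
coordinate $i$, where their entries are adjacent in $G_i$.
The product of $d$ copies of $K_q$ is the {\it Hamming graph} $H(d,q)$.
Its extreme cases are the {\it rook's graph} $H(2,n)$ and the
{\it hypercube} $H(d,2)$. The product of $d$ two-way infinite paths is the
{\it grid} $\Z^d$. Nonrepetitive colorings of products are considered in
\cite{BV,KP,Tao} and in the survey \cite{Wood}. As far as we know, for none
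of these three families was there an upper bound of smaller order than
$\Delta^2$.

Section \ref{s2} gives a sufficient condition for a coloring of the rook's
graph to be nonrepetitive.

In Section \ref{s3} we satisfy this condition with $O(n^{1.99})$ colors.
Thus $\pi(H(2,n))$ is not quadratic in $n$. Its exact order is left open.

In Section \ref{s4} we prove that $\sigma$ grows linearly with the number
of factors. This determines the order of $\pi$ for hypercubes. It also
determines $\sigma(H(d,q))$, for all $d\geq2$, up to a factor $q^{o(1)}$.

Section \ref{s5} is devoted to the bound $\pi(\Z^d)\leq 4d+1$.

\section{The rook's graph and pairs of lines}\label{s2}

We regard the vertices of $H(2,n)$ as the {\it cells} of an $n\times n$
board. A {\it line} is a row or a column. Every cell lies on two lines,
and distinct cells are adjacent iff they lie on a common line.

Let $\kappa$ be a map from the ordered pairs of lines to some set $I$, and
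let a set $A_\alpha$ of lines be given for each $\alpha\in I$.
We say that an ordered pair of cells $(v,v')$ is {\it separated} if there is
$\alpha\in I$ with the following properties:\\
a) $\kappa(\ell,\ell')=\alpha$ for all four choices of a line $\ell$ through
$v$ and a line $\ell'$ through $v'$;\\
b) both lines through $v$ belong to $A_\alpha$, and neither line through
$v'$ does.

\begin{prp}\label{sep}
If every ordered pair of distinct cells of the same color is separated,
then the coloring is nonrepetitive.
\end{prp}
\proofr
Suppose $v^1,\ldots,v^{2m}$ is a repetitive path. For $t=1,\ldots,m$ the
cells $v^t$ and $v^{t+m}$ are distinct and have the same color. Let
$\alpha_t$ be the element of $I$ that separates them.

Let $t<m$. The cells $v^t,v^{t+1}$ lie on a line $\ell$, and the cells
$v^{t+m},v^{t+m+1}$ lie on a line $\ell'$. By a), we have
$\alpha_t=\kappa(\ell,\ell')=\alpha_{t+1}$.
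So all the $\alpha_t$ are equal to one element $\alpha$.

By b) for $t=m$, both lines through $v^m$ are in $A_\alpha$.
By b) for $t=1$, no line through $v^{m+1}$ is in $A_\alpha$.
This is impossible, since $v^m$ and $v^{m+1}$ lie on a common line.
\proofend

\section{Subquadratic colorings of the rook's graph}\label{s3}

The graph $H(2,n)$ has diameter $2$, so $\sigma(H(2,n))=n^2$ by
Lemma \ref{low}. Its nonrepetitive colorings are discussed in \cite{Tao}.
All the upper bounds on $\pi(H(2,n))$ that we know of are quadratic.

To apply Proposition \ref{sep}, we need color classes in which a pair of
cells can be recognized, to some extent, from any one line of the first
cell and any one line of the second. We index the lines by words. To move a
cell within its class, we exchange the entries of its two words on the
support of a codeword. This operation is due to Alon, Moitra and Sudakov
\cite{AMS}, who used it to decompose nearly complete graphs into large
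induced matchings. Here we also restrict the exchanges to suitable
coordinates, and we decode the codeword in order to define $\kappa$.

\subsection{Construction}
Let $k\geq1$, $V\triangleq\F_2^{16}$, and $n\triangleq|V^k|=2^{16k}$.
Index both the rows and the columns by the words of $V^k$, so that a cell is
a pair $(x,y)\in V^k\times V^k$.
Let $\varphi:V\to\F_2$ be the projection to the first coordinate.

We identify binary words of length $k$ with subsets of $\{1,\ldots,k\}$.
Let $C\subseteq\F_2^k$ be an inclusion-maximal linear code whose nonzero
words have weight greater than $k/25$. By maximality, every binary word is
within distance $k/25$ of $C$. This gives the Gilbert--Varshamov estimate
\begin{equation}\label{gv}
 |C|\geq 2^{k-hk},\qquad
 h\triangleq-\tfrac1{25}\log_2\tfrac1{25}-\tfrac{24}{25}\log_2\tfrac{24}{25}<0.243 .
\end{equation}

For $u\in V^k$ define two disjoint sets
\[
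 Z(u)\triangleq\{i\mid u_i=0\},\qquad
 S(u)\triangleq\{i\mid\varphi(u_i)=1\}.
\]
Let $u|_T$ be the word that agrees with $u$ on $T$ and is zero elsewhere.
Call $u$ {\it regular} if $|Z(u)|\leq k/50$. Put
\[
 D_u\triangleq
 \begin{cases}
  \{\,u|_T\mid T\in C,\ T\subseteq S(u)\,\} &\mbox{if $u$ is regular,}\\
  \{0\} &\mbox{otherwise.}
 \end{cases}
\]
Since $C$ is linear, $D_u$ is an $\F_2$-subspace of $V^k$.
The color of a cell is
\begin{equation}\label{col}
 c(x,y)\triangleq(u,\;x+D_u),\qquad\mbox{where } u=x+y .
\end{equation}

\begin{prp}\label{nonrep}
The coloring {\rm(\ref{col})} is nonrepetitive.
\end{prp}
\proofr
1) We first define $\kappa$. For a line $\ell$ and a coordinate $i$ put
\[
 s_i(\ell)\triangleq
 \begin{cases}
  \varphi(x_i) &\mbox{if $\ell$ is the row $x$,}\\
  \varphi(y_i)+1 &\mbox{if $\ell$ is the column $y$.}
 \end{cases}
\]
Let $I\triangleq\{1,\ldots,k\}\times\F_2$ and
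$A_{(i,\varepsilon)}\triangleq\{\ell\mid s_i(\ell)=\varepsilon\}$.

Let the lines $\ell,\ell'$ be indexed by the words $a,a'$.
If both are rows or both are columns, let $T(\ell,\ell')$ be the support of
$a+a'$. If one is a row and the other is a column, let $T(\ell,\ell')$ be
the word of $C$ within distance $k/50$ of $Z(a+a')$, provided that such a
word exists. It is then unique, by the choice of $C$.
Whenever $T(\ell,\ell')$ is defined and nonempty, set
\[
 \kappa(\ell,\ell')\triangleq(i,s_i(\ell)),\qquad
 \mbox{where } i=\min T(\ell,\ell').
\]
On the other pairs define $\kappa$ arbitrarily.

2) Let $v=(x,y)$ and $v'$ be distinct cells of the same color, and let
$u=x+y$. Then $u$ is regular and $v'=(x+e,y+e)$, where $e=u|_T$ for some
nonempty $T\in C$ with $T\subseteq S(u)$.

The words of the two rows have sum $e$, and so do the words of the two
columns. The support of $e$ is $T$, because $u_i\neq0$ on $S(u)$.
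The words of a row of one cell and the column of the other have sum $u+e$.
The set $Z(u+e)=Z(u)\cup T$ is at distance $|Z(u)|\leq k/50$ from $T$.
Hence $T(\ell,\ell')=T$ for all four choices of $\ell$ through $v$ and
$\ell'$ through $v'$.

Let $i=\min T$ and $\varepsilon=\varphi(x_i)$. Since $i\in S(u)$, we have
$\varphi(y_i)+1=\varepsilon$. So $s_i$ equals $\varepsilon$ on both lines
through $v$. Since $\varphi(e_i)=1$, it equals $\varepsilon+1$ on both lines
through $v'$. Thus $(v,v')$ is separated by $(i,\varepsilon)$, and
Proposition \ref{sep} applies.
\proofend

\subsection{The number of colors}

\begin{thrm}\label{rook}
If $n=2^{16k}$, $k\geq1$, then $\pi(H(2,n))\leq 2n^{1.99}$.
Consequently, $\pi(K_n\cp K_n)=O(n^{1.99})$ for all $n$.
\end{thrm}
\proofr
For each $u$, the $n$ cells with $x+y=u$ receive $n/|D_u|$ colors.
So (\ref{col}) uses $n\sum_u1/|D_u|$ colors.

Let $u$ be regular. The subsets of $S(u)$ form a subspace of $\F_2^k$ of
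codimension $k-|S(u)|$, and the map $T\mapsto u|_T$ is injective on it.
By (\ref{gv}), we get $|D_u|\geq2^{|S(u)|-hk}$.
Since $\log_2(4/3)>0.415$, the regular words contribute to the sum at most
\[
 2^{hk}\sum_{u\in V^k}2^{-|S(u)|}=2^{hk}\,n\,(3/4)^k\leq n\,2^{-0.17k}.
\]
Every other word contributes $1$ and satisfies $10|Z(u)|>k/5$.
Since $\log_2(65/64)<0.023$, the number of such words is at most
\[
 2^{-k/5}\sum_{u\in V^k}2^{10|Z(u)|}
 \leq 2^{-k/5}\,n\,(65/64)^k\leq n\,2^{-0.17k}.
\]
As $2^{-0.17k}\leq n^{-0.01}$, the first statement follows from
Proposition \ref{nonrep}. For the second, embed an arbitrary board into one
whose side is the next power of $2^{16}$.
\proofend

We have not optimized the exponent, and we have no superlinear lower bound.

{\bf Question.} Is $\pi(K_n\cp K_n)\geq n^{1+\gamma}$ for some $\gamma>0$
and all large $n$?

\section{Products of many graphs}\label{s4}

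Coloring a word by the tuple of the colors of its entries gives
$\sigma(G_1\cp\cdots\cp G_d)\leq\prod_i\sigma(G_i)$, even for the strong
product; see \cite{BV} and \cite[Section 2.7]{Wood}. This bound is
exponential in $d$. For fixed factors, the degree bound of \cite{AGHR} gives
$O(d^2)$ colors, but for $\pi$ only.
We replace the tuple by a sum whose change along an edge reveals the
coordinate of that edge.

\subsection{Rigid functions}
Let $f$ be a function from the vertices of a graph to an abelian group.
The {\it label} of a step $x\to y$ along an edge is $f(y)-f(x)$.
Denote the set of all labels by $L(f)$.
Two walks $x_0,\ldots,x_m$ and $y_0,\ldots,y_m$, $m\geq0$, are
{\it parallel} if they have the same sequence of labels.
We call $f$ {\it rigid} if the following conditions hold:\\
a) the steps leaving any one vertex have distinct nonzero labels;\\
b) parallel walks with $x_m=y_0$ satisfy $x_0=y_0$;\\
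c) parallel walks with $x_m$ adjacent to $y_0$ and $f(x_0)=f(y_0)$ satisfy
$x_0=y_0$.

\begin{lmm}\label{sum}
Let $f_1,\ldots,f_d$ be rigid functions on $G_1,\ldots,G_d$ with values in
one abelian group, and let the sets $L(f_i)$ be pairwise disjoint. Then
$c(v)\triangleq f_1(v_1)+\cdots+f_d(v_d)$ is a walk-nonrepetitive coloring
of $G_1\cp\cdots\cp G_d$.
\end{lmm}
\proofr
Let $v^1,\ldots,v^{2m}$ be a repetitive walk. For $t<m$, the steps
$v^t\to v^{t+1}$ and $v^{t+m}\to v^{t+m+1}$ change $c$ by the same amount.
So they are made in the same coordinate and have the same label.
Project the two halves of the walk to $G_i$, omitting the steps made in
other coordinates. We obtain parallel walks starting at $v^1_i$ and
$v^{m+1}_i$.

Let the middle step $v^m\to v^{m+1}$ be made in the coordinate $j$.
For $i\neq j$, the first projected walk ends where the second starts, so
$v^1_i=v^{m+1}_i$ by b). Now $c(v^1)=c(v^{m+1})$ gives
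$f_j(v^1_j)=f_j(v^{m+1}_j)$, and so $v^1_j=v^{m+1}_j$ by c).
Thus $v^1=v^{m+1}$. By a) and induction on $t$, the walk is boring.
\proofend

\begin{thrm}\label{cube}
$d/2+1\leq\pi(H(d,2))\leq\sigma(H(d,2))\leq2d+1$.
\end{thrm}
\proofr
The lower bound is Lemma \ref{low}. For the upper bound, define
$f_i:\{0,1\}\to\Z_{2d+1}$ by $f_i(x)\triangleq ix$.
The sets $L(f_i)=\{i,-i\}$ are disjoint, and a) holds.
A label determines the start of the step, which gives b) and c) for
$m\geq1$. For $m=0$, condition b) is trivial and c) holds because $f_i$ is
injective. Apply Lemma \ref{sum}.
\proofend

\begin{rmrk}
The color $\sum_i ix_i \bmod (2d+1)$ is the checksum of the
Varshamov--Tenengolts codes, in the form used by Levenshtein
{\rm\cite{Lev}}.
\end{rmrk}

\subsection{Arbitrary factors}
We use Behrend's theorem \cite{Beh}. There is an absolute constant $K_0$
such that, for every $s\geq2$, some set $B\subseteq\{0,\ldots,M\}$ with
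$M\leq s\,e^{K_0\sqrt{\log s}}$ has $s$ elements and contains no nonconstant
three-term arithmetic progression.

\begin{thrm}\label{prod}
There is an absolute constant $K$ such that, if $s\geq2$ and
$\sigma(G_i)\leq s$ for $i=1,\ldots,d$, then
\[
 \sigma(G_1\cp\cdots\cp G_d)\leq (d+s)\,s\,e^{K\sqrt{\log s}} .
\]
\end{thrm}
\proofr
Take $B$ and $M$ as above, and let $g_i:V(G_i)\to B$ be a
walk-nonrepetitive coloring. Choose a prime $p$ with
$\max(d,M+1)\leq p\leq2\max(d,M+1)$, and put
\[
 f_i(x)\triangleq(g_i(x),\,i\,g_i(x))\in\Z_{2M+1}\times\Z_p .
\]
This group has order at most $(d+s)\,s\,e^{K\sqrt{\log s}}$ for a suitable
$K$. It remains to check the assumptions of Lemma \ref{sum}.

A label of $f_i$ has the form $(r,ir)$, where $r$ is the change of $g_i$
and $0<|r|\leq M$. The first component determines the integer $r$.
Since $r$ is invertible modulo $p$, the second component then determines
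$i$. So the sets $L(f_i)$ are disjoint, and a) follows from
Lemma \ref{low}.

For parallel walks, the integer $z=g_i(y_t)-g_i(x_t)$ does not depend on
$t$. Assume $x_m=y_0$, where $m\geq1$ (the case $m=0$ is trivial). Then
\[
 g_i(x_0),\qquad g_i(y_0)=g_i(x_m),\qquad g_i(y_m)
\]
is a progression in $B$ with difference $z$. Hence $z=0$, and the walk
$x_0,\ldots,x_{m-1},y_0,\ldots,y_{m-1}$ is repetitive for $g_i$.
It must be boring, which proves b).

Under the assumptions of c) we have $z=0$ at once. Then the walk
$x_0,\ldots,x_m,y_0,\ldots,y_m$ is repetitive for $g_i$, and again
$x_0=y_0$.
\proofend

\begin{crll}
If $G$ is a fixed finite graph with at least one edge, then both $\pi$ and
$\sigma$ of the product of $d$ copies of $G$ are $\Theta(d)$.
\end{crll}
\proofr
The average degree of the product is proportional to $d$.
Use Lemma \ref{low} and Theorem \ref{prod}.
\proofend

The dependence on $s$ in Theorem \ref{prod} is also close to the truth.

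\begin{crll}
For all $d,q\geq2$,
\[
 \tfrac14(d+q)\,q\leq\sigma(H(d,q))\leq(d+q)\,q\,e^{K\sqrt{\log q}} .
\]
\end{crll}
\proofr
The upper bound follows from $\sigma(K_q)=q$. The graph $H(d,q)$ has degree
$d(q-1)$ and contains $H(2,q)$. By Lemma \ref{low},
$\sigma(H(d,q))\geq\max(d(q-1),q^2)\geq(d+q)q/4$.
\proofend

\section{Grids}\label{s5}

Bar\'at and Varj\'u \cite{BV} and K\"undgen and Pelsmajer \cite{KP} showed
that $\pi(\Z^2)\leq16$. The best bound known to us is $\pi(\Z^2)\leq12$,
due to Tao \cite{Tao}. In this section we construct a rigid function on the
path $\Z$ with only four labels $\pm a,\pm b$.

\subsection{Reduced words}
A word $w:\Z\to\Z_4$ is {\it reduced} if $w(j+1)-w(j)=\pm1$ for all $j$.
A {\it $z$-match of length $l$}, $z\geq1$, is a sequence of $l$ consecutive
integers $j$ with $w(j)=w(j+z)$. In a reduced word, a match of positive
length can exist only for even $z$.

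The first lemma goes back to Dean \cite{Dean}. We recall its proof by means
of the paperfolding sequence, cf.\ \cite{ABM}.

\begin{lmm}\label{dean}
There is a reduced word $w$ with no $z$-match of length $z$, for any
$z\geq1$.
\end{lmm}
\proofr
For $j=2^rj'$ with $j'$ odd, let $p(j)\triangleq(j'-1)/2\bmod2$, and let
$p(0)\triangleq0$. The word $w(j)\triangleq(j\bmod2)+2p(j)$ is reduced.
Let $z=2^{r+1}z'$ with $z'$ odd. Any $z$ consecutive integers include some
$j=2^rj'$ with $j'$ odd. Then $j+z=2^r(j'+2z')$, so $p(j+z)\neq p(j)$.
\proofend

For condition c) we must also exclude matches that are shorter by one.
Square-free reduced words with small repetitions are studied in
\cite{BHOR}. The property we need can be obtained directly from
Lemma \ref{dean}.

\begin{lmm}\label{word}
There is a reduced word $W$ with no $2$-match of length $2$ and with no
$z$-match of length $z-1$ for any $z\geq3$.
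\end{lmm}
\proofr
Take $w$ from Lemma \ref{dean}, and let $\varepsilon_i\in\{1,-1\}$ represent
$w(i+1)-w(i)$. For each $i\in\Z$, in increasing order, write four $1$'s
followed by $4+\varepsilon_i$ terms $-1$. Denote the resulting sequence by
$(\delta_j)_{j\in\Z}$, and choose $W$ with $W(j+1)-W(j)=\delta_j$.
A {\it run} is a maximal segment of equal terms. The positive runs of
$\delta$ have length $4$, and the negative runs have length $3$ or $5$.

A $2$-match of length $2$ would give a run of length $1$, so there is none.
Suppose, after a shift of the indices, that $W(j)=W(j+z)$ for
$j=1,\ldots,z-1$, where $z\geq4$ is even. Then
\begin{equation}\label{per}
 \delta_j=\delta_{j+z}\quad(1\leq j\leq z-2),\qquad
 \delta_1+\cdots+\delta_z\equiv0\pmod4 .
\end{equation}

1) Let $z\leq6$. Call $j$ a {\it turn} if $\delta_j\neq\delta_{j+1}$.
Any two turns are at least $3$ apart, and any three turns span a distance
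of at least $7$.

Let $1\leq j\leq z-3$. By (\ref{per}), if one of $j$, $j+z$ is a turn, then
both are. In that case $\delta_{j+1}\neq\delta_{j+z}$, so there is a third
turn between them, which is impossible.
Hence, among $1,\ldots,2z-3$, only $z-2$, $z-1$, $z$ can be turns, and at
most one of them is. Since $\delta_1=\delta_{z+1}$, the number of turns
among $1,\ldots,z$ is even, and so it is zero.
Then $\delta_1=\cdots=\delta_{2z-2}$, which gives a run of length at least
$6$, a contradiction.

2) Let $z\geq8$. By (\ref{per}), there is a $z$-periodic sequence
$\delta^*$ that agrees with $\delta$ on $J\triangleq\{1,\ldots,2z-2\}$.
Any $z-1\geq7$ consecutive terms of $\delta^*$ occur within $J$.
So the runs of $\delta^*$ have length at most $5$, and each of them occurs
in $\delta$ together with its two neighboring terms.
Therefore the positive runs of $\delta^*$ have length $4$, and its negative
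runs have lengths $4+e_i$ with $e_i=\pm1$.
Let there be $m$ negative runs per period. The sequence $(e_i)$ is
$m$-periodic, and by (\ref{per}) any $m$ consecutive terms of it sum to $0$
modulo $4$.

Call a negative run together with its two neighboring terms a {\it block}.
Successive blocks of $\delta^*$ are separated by two terms.
Modulo $2z$ there are $2m$ blocks, and at most one of them meets the two
positions $2z-1$, $2z$. So $J$ contains at least $2m-1$ successive blocks,
and they are also successive blocks of $\delta$.
This means that, for some $i$, the numbers
$\varepsilon_i,\ldots,\varepsilon_{i+2m-2}$ are consecutive terms of the
sequence $e$. It follows that $w(j)=w(j+m)$ for $j=i,\ldots,i+m-1$,
contrary to Lemma \ref{dean}.
\proofend

\subsection{Construction of the coloring}

\begin{thrm}\label{grid}
$d+1\leq\pi(\Z^d)\leq\sigma(\Z^d)\leq4d+1$.
\end{thrm}
\proofr
For the lower bound, apply Lemma \ref{low} to large boxes.

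For $i=1,\ldots,d$ let $a\triangleq2i-1$ and $b\triangleq2i$ in $\Z_{4d+1}$.
Let $\lambda$ send $0,1,2,3\in\Z_4$ to $a,b,-a,-b$, respectively.
With $W$ from Lemma \ref{word}, define $f_i:\Z\to\Z_{4d+1}$ by
\[
 f_i(0)\triangleq0,\qquad f_i(j+1)-f_i(j)\triangleq\lambda(W(j)).
\]
The sets $L(f_i)\subseteq\{\pm(2i-1),\pm2i\}$ are disjoint.
By Lemma \ref{sum}, it suffices to prove that $f_i$ is rigid.

Since $W$ is reduced, edges with labels $\pm a$ and edges with labels
$\pm b$ alternate along $\Z$. This gives a).
It also shows that two steps with the same label have the same direction if
their starting points have the same parity, and opposite directions
otherwise.
Consider parallel walks $x_0,\ldots,x_m$ and $y_0,\ldots,y_m$ with
$z\triangleq y_0-x_0\neq0$. We show that they satisfy the assumptions of
neither b) nor c).

1) Let $z$ be odd. Then $x_t+y_t=2j+1$ for some $j$ and all $t$.
If one walk crossed the edge $\{j,j+1\}$, the other would cross it in the
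opposite direction at the same time. The two labels would then be opposite,
and hence different. So the walks stay on different sides of this edge, and
$x_m\neq y_0$.
If $x_m$ is adjacent to $y_0$, then $\{x_m,y_0\}=\{j,j+1\}$.
In this case $x_0=2j+1-y_0=x_m$ is adjacent to $y_0$, and
$f_i(x_0)\neq f_i(y_0)$.

2) Let $z$ be even. Then $y_t=x_t+z$ for all $t$, and $W(j)=W(j+z)$ for
every edge $\{j,j+1\}$ used by the first walk.
So $W$ has a $|z|$-match of length $|x_m-x_0|$.
If $x_m=y_0$, this length is $|z|$, which contradicts Lemma \ref{word}.
If $x_m$ is adjacent to $y_0$, the length is at least $|z|-1$, so $|z|=2$
by the same lemma. But then $f_i(y_0)-f_i(x_0)=\pm a\pm b\neq0$.
\proofend

\begin{crll}
The square grid has a nonrepetitive coloring with $9$ colors, and the cubic
grid has one with $13$ colors.
\end{crll}

Theorems \ref{cube} and \ref{grid} give the order of growth in $d$.
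In both of them the upper and lower bounds still differ by a factor of
about $4$.

\end{document}
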